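\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\nU}{\widehat U}
\newcommand{\one}{\mathbf 1}
\newcommand{\Neg}{\operatorname{neg}}
\title{Truncated Conformal Space Approximations of Energy Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can differences of Rayleigh--Ritz eigenvalues be trusted when the
eigenvalues themselves tend to $-\infty$? The truncated conformal space
approach relies on this for perturbations of scaling dimension
$\Delta\ge1$, and Giokas and Watts predicted that the differences converge
for $\Delta<3/2$ but not above. We prove convergence, at every value of the
couplings, for vertex operator perturbations of compactified free bosons,
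under a power counting condition that is automatic for a single cosine.
Truncation by total energy, truncation by level, and a local momentum cutoff
all give the same limit. For the sine-Gordon model with $1\le\Delta<3/2$,
the error at cutoff $E$ is $O(E^{2\Delta-3+\epsilon})$. This exponent is
optimal and convergence fails for $\Delta\ge3/2$; we show this for all
$\Delta$ under level truncation and for rational $\Delta$ under energy
truncation.
\end{abstract}

\section{Introduction}
Let $H_0$ be the Hamiltonian of a two-dimensional conformal field theory on
a circle, and let $V$ be the integral of a scalar field of scaling dimension
$\Delta$. We are interested in the formal eigenvalue problem
\begin{equation}\label{formal}
(H_0+V)\psi=\lambda\psi .
\end{equation}
The truncated conformal space approach of Yurov and Zamolodchikov \cite{YZ}
applies the Rayleigh--Ritz method to (\ref{formal}), using the eigenvectors
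of $H_0$ below a cutoff $E$ as trial vectors.

When $\Delta\ge1$, variational arguments do not justify the method, because
the form $H_0+V$ is not bounded below. In practice one subtracts the lowest
Ritz value and reports the \emph{gaps} that remain. From second order
perturbation theory and numerical experiments, Giokas and Watts \cite{GW}
predicted that the gaps converge when the conformal weight $\Delta/2$ is
below $3/4$, and not when it is above. The difficulty is that a bound on the
\emph{total} energy is a nonlocal constraint. Disconnected vacuum
fluctuations no longer cancel, and divergences appear that a local cutoff
does not produce \cite{EI1}.

We prove the predicted convergence for compactified free bosons and show
that the threshold is sharp for the sine-Gordon model. Other conformal field
theories, such as the minimal models used as examples in \cite{GW}, are not
treated.

Section 2 describes the models, and Section 3 contains the main theorem.
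Section 4 shows that products of high energy factors act almost as scalars
on low energy vectors, even when a sharp cutoff stands between the factors.
In Section 5 this is used to eliminate high energies one scale at a time.
Section 6 treats the sine-Gordon model, and an appendix collects the
identities we need for Schur complements.

\section{Setting of the Problem}
\subsection{The unperturbed operator}
Let $\Gamma\subset\mathbb R^q\times\mathbb R^q$ be a lattice, with elements
$\alpha=(\alpha^+,\alpha^-)$, that is even and integral for the form
$\alpha\circ\beta=\alpha^+\cdot\beta^+-\alpha^-\cdot\beta^-$. We write
$|\alpha|$ for the Euclidean norm. Let $\mathcal F$ be the bosonic Fock
space over $\ell^2(\mathbb Z\setminus\{0\};\mathbb C^q)$, with
$[a(\xi),a^*(\eta)]=\langle\xi,\eta\rangle$ and $a(\xi)$ antilinear in
$\xi$. The \emph{level} $N$ is the second quantization of multiplication by
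$|k|$. On $\mathcal H=\ell^2(\Gamma)\otimes\mathcal F$ put
\[
H_0=N+\tfrac12|\zeta|^2 ,
\]
where $\zeta\in\Gamma$ is the variable in $\ell^2(\Gamma)$. This operator
has compact resolvent. We denote its normalized ground state by $\Omega$ and
write $\vev X=\langle\Omega,X\Omega\rangle$.

Let $e_\alpha$ be the usual unitary shifts on $\ell^2(\Gamma)$. We need only
that $e_\alpha$ takes the basis vector at $\zeta$ to $\pm$ the one at
$\zeta+\alpha$, that $e_0=1$, and that $e_\alpha e_\beta=\pm
e_{\alpha+\beta}$. The unitary Weyl operators $U(\xi)=e^{a^*(\xi)-a(\xi)}$
have normal ordered versions
\begin{equation}\label{weyl}
\nU(\xi)=e^{a^*(\xi)}e^{-a(\xi)}=e^{\|\xi\|^2/2}U(\xi),\qquad
\nU(\xi)\nU(\eta)=e^{-\langle\xi,\eta\rangle}\nU(\xi+\eta).
\end{equation}

\subsection{The perturbation}
For $\alpha\in\Gamma$, $x\in\mathbb R/2\pi\mathbb Z$ and $t\in\mathbb R$,
put
\[
\xi_{\alpha,x,t}(k)=|k|^{-1/2}e^{i|k|t-ikx}\,\alpha^{\operatorname{sgn}k}.
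\]
Let $A\subset\Gamma\setminus\{0\}$ be a finite set of vectors with
$\alpha\circ\alpha=0$, and define
\begin{equation}\label{V}
V=\sum_{\alpha\in A}g_\alpha\int_0^{2\pi}
e_\alpha\,e^{-ix\,\alpha\circ\zeta}\,\nU(\xi_{\alpha,x,0})\,\frac{dx}{2\pi}.
\end{equation}
This is a form on the span of the eigenvectors of $H_0$. The couplings
$g_\alpha$ may be of any size, provided $V$ is symmetric. The integrand is
the scalar vertex operator of dimension $|\alpha|^2/2$. With $\Gamma_A$ the
lattice generated by $A$, define
\[
\Delta=\max\Bigl(1,\ \max_{\alpha\in A}\tfrac12|\alpha|^2\Bigr),\qquad
d=\min\Bigl(1,\ \min_{0\ne\alpha\in\Gamma_A}\tfrac12|\alpha|^2\Bigr).
\]
Our hypothesis is
\begin{equation}\label{hyp}
\rho\stackrel{\rm def}{=}d+2-2\Delta>0 .
\end{equation}
It implies $\Delta<3/2$. It is equivalent to $\Delta<3/2$ whenever $d=1$,
and whenever $A=\{\pm\alpha\}$. In general it also prevents the perturbation
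from generating a field of small dimension with a divergent coefficient.

\section{The Truncation Method}
\subsection{Discretization}
Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1/2]$
and to $0$ on $[1,\infty)$. Let $V^E$ be the bounded operator obtained from
(\ref{V}) on multiplying $\xi_{\alpha,x,0}(k)$ by $\chi(|k|/2E)$. We
consider
\[
H_E=\Pi_E(H_0+V^E)\Pi_E\quad\text{on }\operatorname{Ran}\Pi_E
\]
for three choices of projection:
\begin{enumerate}
\item[(i)] $\Pi_E=\one_{H_0\le E}$ (energy truncation);
\item[(ii)] $\Pi_E=\one_{N\le E}$ (level truncation);
\item[(iii)] $\Pi_E=1$ (momentum cutoff).
\end{enumerate}
In the first two cases $\Pi_EV^E\Pi_E=\Pi_EV\Pi_E$, so these are the two
standard forms of the truncated conformal space approach \cite{GW}. The
third is a local regularization, included for comparison. Let
$\lambda_1(E)\le\lambda_2(E)\le\cdots$ be the eigenvalues of $H_E$.

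A \emph{sector} is an infinite dimensional closed subspace that reduces $N$,
$H_0$, and every $V^E$.

\subsection{Convergence}
\begin{theorem}\label{main}
Assume (\ref{hyp}). There is a self-adjoint operator $H$ on $\mathcal H$,
with compact resolvent and eigenvalues $0=\lambda_1\le\lambda_2\le\cdots$,
such that for each of the schemes (i)--(iii), each $j$, and each
$\epsilon>0$,
\begin{align}
\lambda_j(E)-\lambda_1(E)&=\lambda_j+O(E^{-\rho+\epsilon}),\label{gaps}\\
\bigl\|(H_E-\lambda_1(E)+1)^{-1}\Pi_E-(H+1)^{-1}\bigr\|
&=O\bigl(E^{-\min(\rho,\,3/2-\Delta)+\epsilon}\bigr).\label{res}
\end{align}
Estimate (\ref{gaps}) remains true if the two $j$th eigenvalues are taken in
a given sector, the overall lowest eigenvalue being subtracted as before.
\end{theorem}

\begin{corollary}\label{ground}
There are polynomials $p_E$ in the couplings, of degree at most
$2/(3-2\Delta)$, such that $\lambda_1(E)-p_E$ converges for all values of
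the couplings.
\end{corollary}

Both proofs are completed in Section 5.3. By (\ref{res}), the Ritz
eigenspaces converge as well.

Earlier analyses of schemes (i) and (ii) with $\Delta\ge1$ are, to our
knowledge, perturbative or numerical. The exponent $2\Delta-3$ appears in
the second order calculation of \cite{GW}. Elias Mir\'o and Ingoldby
\cite{EI1} found a fourth order divergence of $\lambda_1(E)$ for
$\Delta\ge5/4$ that is absent with a local cutoff, and they removed it with
nonlocal counterterms \cite{EI2}. Theorem \ref{main} shows that under
(\ref{hyp}) this discrepancy drops out of the gaps. The rigorous
constructions of the Euclidean sine-Gordon model, such as
\cite{BGN,BK,DH,BRV}, use local cutoffs.

Our proof borrows from both the Hamiltonian and the Euclidean traditions.
Elimination of scales by smooth Schur complements goes back to
\cite{BFS,BCFS}. Mayer expansion in momentum shells, and the suppression of
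charged clusters, are standard for the Coulomb gas \cite{BGN,BK,LRV}. What
is needed in addition is an operator norm version of these estimates
(Theorem \ref{descent}) and control of the sharp cutoff (Lemma \ref{top}).

Throughout Sections 4 and 5 we fix numbers $\sigma,\delta,\kappa$ with
\begin{equation}\label{param}
\begin{gathered}
\Delta-\tfrac12<\sigma<1,\qquad 0<\delta<1-\sigma,\qquad
1/\delta\notin\mathbb Z,\\
1-2\delta<\gamma\stackrel{\rm def}{=}\min(\sigma,d),\qquad
\kappa>0,\qquad \sigma+2\kappa\le(1-\delta)(1-\kappa).
\end{gathered}
\end{equation}
By (\ref{hyp}), they can be taken arbitrarily close to $\Delta-1/2$,
$3/2-\Delta$, and $0$, respectively. Note that $\delta<1/2$. We also put
$b=\min(d,\sigma+\delta)$. Then $\gamma\le b\le\min(1,\gamma+\delta)$, and
$1-2\delta-b$ is negative and as close to $-\rho$ as we wish.

In those two sections $E$ is large, $V$ stands for $V^E$, and
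$\xi_{\alpha,x,t}$ includes the factor $\chi(|k|/2E)$. A \emph{scale} is a
power of two in $[1,K_E]$, where $K_E$ is the power of two in $[2E,4E)$.
Constants implied by $\lesssim$ do not depend on $E$ or on any scale.

\section{Products of Vertex Operators}
\subsection{Basic estimates}
For a scale $K$, let $P_K=\one_{H_0\le K}$, and let $X|_K$ be $P_KXP_K$
acting on the finite dimensional space $\operatorname{Ran}P_K$. Let $\xi^K$
be the restriction of $\xi$ to $|k|\le K$. The \emph{shell} $K$ consists of
the modes $K/2<|k|\le K$. An \emph{integrated factor} at scale $K$ is an
operator
\[
S=\int_0^{2\pi}f(x)\,e^{-ix\,\alpha\circ\zeta}\,\nU(\xi^K_{\alpha,x,t})\,dx,
\qquad \alpha\in A,\quad |f|\le1 .
\]
By (\ref{weyl}), $\|S\|\lesssim K^\Delta$. On vectors of level about $K$,
the integration gains almost half a power.

\begin{lemma}\label{single}
Every integrated factor at scale $K$ satisfies
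\[
|\langle\psi',S\psi\rangle|\lesssim K^{\Delta-1}\log(2K)
\bigl(\|(N+1)^{1/2}\psi'\|\,\|\psi\|+\|\psi'\|\,\|(N+1)^{1/2}\psi\|\bigr).
\]
\end{lemma}
{\sc Proof:} Write $\xi_x=\xi_{\alpha,x,t}$. For $2\le\Lambda\le K$, let
$\eta_x$ be its part in the shell $\Lambda$, and put
$Y_s=\nU(\xi_x^{\Lambda/2}+s\eta_x)$. For $0\le s\le1$ we have
$\|Y_s\|\lesssim\Lambda^\Delta$, and
\[
\nU(\xi_x^\Lambda)-\nU(\xi_x^{\Lambda/2})
=\int_0^1\bigl(a^*(\eta_x)Y_s-Y_s\,a(\eta_x)\bigr)\,ds .
\]
Parseval's identity gives
$\int\|a(\eta_x)\psi\|^2dx\lesssim\Lambda^{-2}\|N^{1/2}\psi\|^2$. Apply the
Cauchy--Schwarz inequality in $x$ and sum over $\Lambda$. The remaining term,
which contains $\nU(\xi_x^1)$, is bounded. $\quad\blacksquare$

\medskip
A \emph{word} at scale $K$ is an operator
\begin{equation}\label{word}
X=K^{-\sigma m}\Bigl(e_QZ(\zeta)\,e^{a^*(\eta)}\,S_1\cdots S_m\,
e^{-i\sum_jy_j\beta_j\circ\zeta}\,U(\Xi^K)\,e^{a(\eta')}e^{it_0N}\Bigr)\Big|_K
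\end{equation}
with the following ingredients.
\begin{itemize}
\item The $S_i$ are integrated factors at scale $K$, with data
$\alpha_i,t_i,f_i$.
\item $\Xi=\sum_{j=1}^l\xi_{\beta_j,y_j,t_j'}$ describes $l$ charges
$\beta_j\in A$ at fixed positions, and $Q=\sum\alpha_i+\sum\beta_j$.
\item $\eta$ and $\eta'$ are supported in $|k|\le K$ and bounded by
$n|k|^{1/2}/K$, where $n\ge m+l$ is called the \emph{complexity}.
\item $Z$ is a bounded function on $\Gamma$.
\end{itemize}
Let $\tau$ be the largest modulus of the times $t_0,t_i,t_j'$. The
\emph{cost} of the word is
\[
(1+K\tau)\|Z\|_\infty+K[Z],\qquad
[Z]=\sup_\zeta\frac{|Z(\zeta)-Z(0)|}{1+|\zeta|^2}.
\]
We write $X=\mathcal O_K(B)$ if $X$ is an integral of words at scale $K$
plus an operator $R$ on $\operatorname{Ran}P_K$, where
\[
(\text{integral of the costs})+K\|R\|\lesssim B
\]
and the complexities are bounded independently of $E$ and of the scales.
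Implied constants may depend on this bound. For example, $1=\mathcal O_K(1)$
and $V|_K=\mathcal O_K(K^\sigma)$.

All rearrangements of exponentials below are made under the integral signs,
on the invariant domain spanned by polynomials in creation operators applied
to coherent vectors.

\begin{lemma}\label{norm}
If $X=\mathcal O_K(B)$, then $\|X\|\lesssim B$.
\end{lemma}
{\sc Proof:} It suffices to bound the word (\ref{word}) by a multiple of
$\|Z\|_\infty$. Since
$\|a(\eta)\psi\|\le\||k|^{-1/2}\eta\|\,\|N^{1/2}\psi\|\lesssim
K^{-1/2}\|N^{1/2}\psi\|$, and $a(\eta)$ lowers the level,
\begin{equation}\label{expa}
\|e^{a(\eta)}\one_{N\le\lambda}\|\le e^{c\sqrt{\lambda/K}} .
\end{equation}
If $\xi$ is $\Xi^K$ or $\xi^K_{\alpha,x,t}$, then
\[
e^{-N/K}U(\xi)e^{N/K}
=e^{a^*((e^{-|k|/K}-1)\xi)}\,U(\xi)\,e^{a((1-e^{|k|/K})\xi)},
\]
and the two new vectors are $O(|k|^{1/2}/K)$. For $\mu\ge\lambda\ge K$,
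(\ref{expa}) therefore gives
\[
\|\one_{N\le\lambda}U(\xi)\one_{\mu<N\le2\mu}\|
\le e^{(\lambda-\mu)/K+c\sqrt{\mu/K}} .
\]
Summing over $\mu=2\lambda,4\lambda,\dots$ yields
$\|\one_{N\le\lambda}U(\xi)\one_{N>2\lambda}\|\lesssim e^{-\lambda/2K}$.

Take $\lambda=K^{1+\epsilon}$. With an error smaller than any power of
$1/K$, we may replace each $S_i$ in (\ref{word}) by
$\one_{N\le2^{i-1}\lambda}S_i\one_{N\le2^i\lambda}$. By Lemma \ref{single},
this has norm $\lesssim K^\sigma$ if $\epsilon$ is small. The two outer
exponentials are controlled by (\ref{expa}). $\quad\blacksquare$

\begin{lemma}\label{product}
Let $X,Y=\mathcal O_K(1)$. Let $F(s)=\int\widehat F(t)e^{its}dt$ vanish for
$s>K$, with $\int(1+K|t|)|\widehat F(t)|\,dt\lesssim1$. Then
$XF(H_0)Y=\mathcal O_K(1)$.
\end{lemma}
{\sc Proof:} Terms containing an operator $R$ are handled by Lemma
\ref{norm}, so let $X$ and $Y$ be words. The projections next to $F(H_0)$
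can be dropped. Expand $F(H_0)$ in the operators
$e^{itN}e^{it|\zeta|^2/2}$, and restore the order (\ref{word}) as follows.

Moving the exponentials of $N$ to the right shifts the times in $Y$ and
changes the phases of its $\eta(k)$ and $\eta'(k)$. Moving the factors
$e^{a^*(\eta)}$ to the left and $e^{a(\eta')}$ to the right produces bounded
scalars, because $|\langle\eta,\xi\rangle|$ and
$|\langle\eta',\eta\rangle|$ are bounded. Commuting Weyl operators, or
moving $e_Q$, produces phases. Each of these scalars depends on at most one
integration variable, so it can be absorbed into an $f_i$ or into $Z$.

Finally, $[e^{it|\zeta|^2/2}]\le|t|$, $[Z(\cdot+Q)]\lesssim[Z]$, and
$[ZZ']\le[Z]\|Z'\|_\infty+\|Z\|_\infty[Z']$. So the new cost is
$\lesssim1+K|t|$ times the product of the old costs. $\quad\blacksquare$

\subsection{Lowering the scale}
\begin{lemma}\label{frozen}
Let $X$ be a word at scale $K$ with $m=0$ and cost $1$, and let $K'\le K$.
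Then $X|_{K'}$ is a scalar plus $\mathcal O_{K'}((K'/K)^d)$.
\end{lemma}
{\sc Proof:} Vectors in $\operatorname{Ran}P_{K'}$ have no quanta in the
modes $|k|>K'$. So $X|_{K'}$ is obtained by restricting $\Xi,\eta,\eta'$ to
$|k|\le K'$ and multiplying by
\begin{equation}\label{damp}
D(K')=\exp\Bigl(-\frac12\sum_{K'<|k|\le K}|\Xi(k)|^2\Bigr)\le1 .
\end{equation}

On $\operatorname{Ran}P_{K'}$ we may replace $Z$ by
$Z(0)+(Z-Z(0))\one_{|\zeta|^2\le2K'}$. At scale $K'$ the second term costs
$\lesssim K'[Z]+K'\tau\|Z\|_\infty\le K'/K$. Hence we may assume that $Z$ is
a constant, with
\[
|Z|\le K_1/K,\qquad K_1=K/(1+K\tau).
\]
If $K'\ge K_1$, the cost at scale $K'$ is at most
$(1+K'\tau)|Z|\le2K'/K$. So let $K'<K_1$, and note that $K_1\tau\le1$.

We next estimate $D(K')$. Let $r_{ij}$ be the distance from $y_i$ to $y_j$
on the circle. For $2\le\Lambda\le K_1/4$, the factor $\chi(|k|/2E)$ equals
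$1$ on the shell $\Lambda$, and
\begin{equation}\label{shell}
\sum_{\Lambda/2<|k|\le\Lambda}|\Xi(k)|^2
=\log2\sum_{i,j:\ \Lambda r_{ij}\le1}\beta_i\cdot\beta_j+\epsilon_\Lambda ,
\end{equation}
where
\[
|\epsilon_\Lambda|\lesssim\Lambda\tau+\Lambda^{-1}
+\sum_{i,j}\min\bigl(\Lambda r_{ij},(\Lambda r_{ij})^{-1}\bigr).
\]
To see this, expand the square and set the times to zero, which changes the
sum by $O(\Lambda\tau)$. Then estimate $\sum k^{-1}\cos(kr_{ij})$ directly if
$\Lambda r_{ij}\le1$, and by summation by parts otherwise. The sum of the
$|\epsilon_\Lambda|$ over these scales is bounded.

Call $\Lambda$ \emph{regular} if no $r_{ij}$ lies in
$(1/\Lambda,2/\Lambda]$. At most $l^2$ scales are not regular. At a regular
scale, $\Lambda r_{ij}\le1$ is an equivalence relation, and the sum on the
right of (\ref{shell}) is the sum over the classes of
$|\sum\beta_j|^2$. Either every class is \emph{neutral}, meaning
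$\sum\beta_j=0$, or this sum is at least $2d$.

Now let $\Lambda$ be the largest regular scale in $(K',K_1/4]$ at which all
classes are neutral, and put $\Lambda=K'$ if there is none. Then
$D(K')\lesssim(\Lambda/K_1)^d$, and so
\begin{equation}\label{ZD}
|Z|\,D(K')\lesssim(\Lambda/K)^d .
\end{equation}
This proves the lemma when $\Lambda=K'$.

Otherwise, neutrality and $\tau\le1/\Lambda$ give $Q=0$ and
$|\Xi(k)|\lesssim|k|^{1/2}/\Lambda$. Since the $\beta_j\circ\zeta$ are
integers, we also have
$e^{-i\sum y_j\beta_j\circ\zeta}=e^{-iv\cdot\zeta}$ for a vector $v$ with
$|v|\lesssim1/\Lambda$. Thus $X|_{K'}$ is $Y(1)$ times a scalar bounded by
(\ref{ZD}), where
\[
Y(w)=\Bigl(e^{-iwv\cdot\zeta}\,e^{w\,a^*(\eta+\Xi)}\,
e^{w\,a(\eta'-\Xi)}\,e^{it_0N}\Bigr)\Big|_{K'} .
\]
On the circle $|w|=\Lambda/K'\ge2$, $Y(w)$ is a word at scale $K'$ of
bounded cost and complexity. (Its first factor may be replaced by $1$ where
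$|\zeta|^2>2K'$.) Hence
\[
Y(1)-Y(0)=\frac1{2\pi i}\oint\frac{Y(w)\,dw}{w(w-1)}
=\mathcal O_{K'}(K'/\Lambda).
\]
Moreover, $Y(0)-1=F(N)|_{K'}$ with $F(s)=(e^{it_0s}-1)\chi(|s|/2K')$, and
\[
\int(1+K'|t|)|\widehat F(t)|\,dt\lesssim K'|t_0|\le K'/\Lambda .
\]
So $Y(1)=1+\mathcal O_{K'}(K'/\Lambda)$. The lemma follows from (\ref{ZD}),
because $d\le1$. $\quad\blacksquare$

\begin{theorem}\label{descent}
If $X=\mathcal O_K(1)$ and $K'\le K$, then
\[
(X-\vev X)|_{K'}=\mathcal O_{K'}\bigl((K'/K)^\gamma\bigr).
\]
The exponent $\gamma$ can be replaced by $d$ if all words in the
representation of $X$ have $(m,l)=(2,0)$.
\end{theorem}
{\sc Proof:} By Lemma \ref{norm}, it is enough to prove this with some
scalar in place of $\vev X$. The term $R$ gains a factor $K'/K$. So let $X$
be a word of cost $1$. We use induction on $m$, starting from Lemma
\ref{frozen}.

Let $m\ge1$. For $K'\le\Lambda\le K$, define $X^\Lambda$ from (\ref{word})
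by restricting all vectors to $|k|\le\Lambda$, compressing to
$\operatorname{Ran}P_\Lambda$, and multiplying by $D(\Lambda)$. The
prefactor $K^{-\sigma m}$ is kept. Then $X^\Lambda$ is a word at scale
$\Lambda$ of cost at most $(\Lambda/K)^{\sigma m}$, and
\begin{equation}\label{tele}
X|_{K'}=X^{K'}+\sum_{K'<\Lambda\le K}
\bigl(X^\Lambda|_{\Lambda/2}-X^{\Lambda/2}\bigr)\big|_{K'} .
\end{equation}

Write $\xi_i=\xi_{\alpha_i,x_i,t_i}$ for $i\le m$, and $\xi_{m+1}=\Xi$. By
(\ref{weyl}), the integrand of $X^\Lambda|_{\Lambda/2}$ is that of
$X^{\Lambda/2}$ multiplied by
\[
\prod_{i<j}(1+h_{ij}),\qquad h_{ij}=e^{-\langle\xi_i,\xi_j\rangle_\Lambda}-1,
\]
where the inner product is taken over the shell $\Lambda$. Summation by
parts bounds the shell sum of $\chi(k/2E)^2e^{iku}/k$ by a multiple of
$\min(1,(\Lambda\|u\|)^{-1})$. Here $\|u\|$ is the distance from $u$ to
$2\pi\mathbb Z$. So $h_{ij}$ is bounded, and the integral of $|h_{ij}|$ in
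$x_i$, or in $x_j$ if $j\le m$, is $\lesssim\Lambda^{-1}\log\Lambda$.

Expand the product as a sum over graphs. The empty graph cancels in
(\ref{tele}). Any other graph touches a set $I$ of $\nu\ge1$ of the vertices
$1,\dots,m$, and a spanning forest of it has at least $\nu/2$ edges.

For fixed $(x_i)_{i\in I}$, write each of these $\nu$ vertex operators as
$O(\Lambda^\Delta)$ times a Weyl operator, and move it to the right to join
the charges at fixed positions. The resulting phases are absorbed into the
remaining $f_i$. We obtain a word at scale $\Lambda/2$ with $m-\nu$
integrated factors. After integration over $(x_i)_{i\in I}$, the total cost
is at most a constant times
\[
K^{-\sigma m}\Lambda^{\sigma(m-\nu)}\Lambda^{\Delta\nu}
\bigl(\Lambda^{-1}\log\Lambda\bigr)^{\nu/2}
\lesssim(\Lambda/K)^{\sigma m}\Lambda^{-\epsilon}
\]
for some $\epsilon>0$, because $\sigma>\Delta-1/2$.

By induction, the $\Lambda$th term of (\ref{tele}) is a scalar plus
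\[
\mathcal O_{K'}\bigl((\Lambda/K)^{\sigma m}\Lambda^{-\epsilon}
(K'/\Lambda)^\gamma\bigr).
\]
Since $\sigma m\ge\gamma$, summation gives the first assertion. If
$(m,l)=(2,0)$, the only nonempty graph that contributes touches both
vertices. Lemma \ref{frozen} then applies directly, and $2\sigma\ge d$ gives
the second assertion. $\quad\blacksquare$

\subsection{The sharp cutoff}
Let $M$ be a scale with $E^{1-\kappa}/4\le M\le E^{1-\kappa}$, and put
\[
C_\infty=\Pi_E\bigl(1-\chi(H_0/M)\bigr)(H_0+1)^{-1}.
\]
The Fourier transform of a sharp cutoff decays only like $1/|t|$, which is
too slow for the argument of Lemma \ref{product}. We show that most of these
long times make a negligible contribution.

\begin{lemma}\label{top}
Let $Y=C_\infty^{j_0}VC_\infty^{j_1}\cdots VC_\infty^{j_r}$, where
$j_0,j_r\ge0$ and the other $j_p$ are at least $1$. Put $J=\sum j_p$. Then
$|\vev Y|\lesssim M^{(1-\delta)r-J}$, and for $K\le M$,
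\[
(Y-\vev Y)|_K=\mathcal O_K\bigl(M^{(1-\delta)r-J}(K/M)^\gamma\bigr).
\]
If $r=2$, then $\gamma$ can be replaced by $d$.
\end{lemma}
{\sc Proof:} \emph{Fourier representation.} For $j\ge1$, split $C_\infty^j$
into a \emph{smooth part} $F(H_0)=\chi(H_0/E)C_\infty^j$ and an \emph{edge
part} $f(N,\zeta)$. In scheme (iii), take all of $C_\infty^j$ as the smooth
part. The function $M^jF(M\,\cdot)$ is bounded in $H^2(\mathbb R)$, so
\begin{equation}\label{smooth}
\int(1+M|s|)|\widehat F(s)|\,ds\lesssim M^{-j}.
\end{equation}
Edge parts vanish on $\operatorname{Ran}P_M$. So the case $r=0$ follows from
(\ref{smooth}) and Theorem \ref{descent}, and for $r\ge1$ edge parts occur
in $Y|_M$ only at positions $0<p<r$.

Only charges with $|\zeta|^2\lesssim M$ occur in $Y|_M$, so we may set
$f(N,\zeta)=f(N,0)$ for $|\zeta|^2>E/2$. Then $f(\cdot,\zeta)$ is supported
in $[E/4,E]$ and has total variation $\lesssim E^{-j}$, and
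\[
\sum_N|f(N,\zeta)-f(N,0)|\lesssim E^{-j}(1+|\zeta|^2).
\]
Expand $f$ in a Fourier integral over $|s|\le\pi$. Either kind of factor at
position $p$ then takes the form $\int Z_p(s,\zeta)e^{isN}ds$, with
\[
|Z_p(s,\zeta)|\lesssim w_p(s),\qquad
[Z_p(s,\cdot)]\lesssim(|s|+1/E)\,w_p(s).
\]
Here $w_p=|\widehat F|$ for a smooth part, and
$w_p(s)=E^{-j_p}\min(E,1/|s|)$ on $[-\pi,\pi]$ for an edge part. If $j_p=0$,
we simply put $s_p=0$.

Fix the kind of each factor, and a charge $\alpha_i$ in each $V$. The
corresponding term of $Y$ is an integral over $s_0,\dots,s_r$ of words at
scale $K_E$. They have $(m,l)=(r,0)$, times $t_i=s_0+\dots+s_{i-1}$ for
$1\le i\le r$, and cost
\begin{equation}\label{topcost}
\lesssim E^{\sigma r}\Bigl(1+E\sum_p|s_p|\Bigr)\prod_pw_p(s_p).
\end{equation}

\emph{The exceptional times.} Put $t=(t_1,\dots,t_r)$ and
$u_i^\pm=t_i\mp x_i$. For each pair $\mathcal G=(\mathcal G^+,\mathcal G^-)$
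of graphs on $\{1,\dots,r\}$, define
\[
\pi_{\mathcal G}=\prod_\pm\ \prod_{ij\in\mathcal G^\pm}
\chi\bigl(M\|u_i^\pm-u_j^\pm\|\bigr)
\prod_{ij\notin\mathcal G^\pm}
\Bigl(1-\chi\bigl(M\|u_i^\pm-u_j^\pm\|\bigr)\Bigr).
\]
These functions sum to $1$. Let $L_{\mathcal G}\subset\mathbb R^r$ consist
of the sums $v^++v^-$ in which $v^\pm$ is constant on the components of
$\mathcal G^\pm$. Varying $s_p$ moves $t$ in the direction
$\iota_p=(\one_{i>p})_{i=1}^r$.

Whenever $\iota_p\notin L_{\mathcal G}$, choose an integer vector
$\ell\perp L_{\mathcal G}$ with $\ell\cdot\iota_p\ne0$. Let $\mathcal L_p$
be the finite set of vectors so chosen. The entries of $\ell$ sum to zero on
every component of $\mathcal G^+$ and of $\mathcal G^-$. On the support of
$\pi_{\mathcal G}$ we therefore have $\|\ell\cdot u^\pm\|\lesssim1/M$, and
hence $\|2\ell\cdot t\|\le c/M$ for a constant $c$. Define
\[
\Theta_p=\prod_{\ell\in\mathcal L_p}
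\Bigl(1-\chi\bigl(M\|2\ell\cdot t\|/2c\bigr)\Bigr).
\]
Then $\Theta_p\pi_{\mathcal G}=0$ unless $\iota_p\in L_{\mathcal G}$. Also,
with the other times fixed, $\Theta_p=1$ outside a set of
$s_p\in[-\pi,\pi]$ of measure $\lesssim1/M$.

Let $Y'$ be obtained by inserting $1-\Theta_p$ into the integral for every
edge position $p$. For such a $p$ we have
$E|s_p|w_p(s_p)\lesssim E^{1-j_p}$, and this is now integrated over a set of
measure $\lesssim1/M$. For every $p$ with $j_p\ge1$,
$\int w_p\lesssim M^{-j_p}\log E$. So (\ref{smooth}), (\ref{topcost}), and
(\ref{param}) bound the total cost of $Y'$ by a constant times
\[
E^{\sigma r}(E/M)(\log E)^{r+1}M^{-J}\lesssim M^{(1-\delta)r-J}.
\]
The lemma will follow from Lemma \ref{norm} and Theorem \ref{descent} once
we show that $\|(Y-Y')|_M\|$ is smaller than any power of $1/E$.

\emph{The remaining times.} Each term of $Y-Y'$ contains a factor $\Theta_p$
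for some edge position $p$. Insert $\pi_{\mathcal G}$, where we may assume
$\iota_p=v^++v^-\in L_{\mathcal G}$. Consider the constant vector field
\[
\partial=\frac{\partial}{\partial s_p}
+\sum_i(v_i^--v_i^+)\frac{\partial}{\partial x_i}
\]
on the torus of the variables $(s_p,x_1,\dots,x_r)$. It satisfies
$\partial u^\pm=2v^\pm$, so it annihilates $u_i^\pm-u_j^\pm$ for
$ij\in\mathcal G^\pm$.

Normal order the product of the vertex operators by (\ref{weyl}). Apart from
the functions $Z_0,\dots,Z_r$, the integrand then has three kinds of factors.
\begin{itemize}
\item The cutoffs $\Theta$ and $\pi_{\mathcal G}$. Their $n$th derivatives
are $O(M^n)$.
\item The scalars $\exp(-\alpha_i^\pm\cdot\alpha_j^\pm\,
\phi(u_j^\pm-u_i^\pm))$, where
$\phi(u)=\sum_{k\ge1}\chi(k/2E)^2e^{iku}/k$. We have
$|\phi|\lesssim\log E$, and repeated summation by parts gives
$|\phi^{(n)}(u)|\lesssim\|u\|^{-n}$ for $n\ge1$. Either $\partial$
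annihilates the argument $u$, or $\|u\|\ge1/2M$ on the support of
$\pi_{\mathcal G}$.
\item The normal ordered operator, with its phases and the exponential of
$N$, compressed to $\operatorname{Ran}P_M$. This is a trigonometric
polynomial of degree $O(M)$ whose norm is at most a fixed power of $E$. Its
derivatives are bounded by Bernstein's inequality.
\end{itemize}
Thus $\partial^n$ of their product is $O(E^{c'}M^n)$, with $c'$ independent
of $n$. On the other hand, $Z_p$ contains only frequencies of modulus at
least $E/4$ in $s_p$. It is therefore $\partial^n$ of a function that is
$O(E^{1-n})$. Integrating by parts $n$ times gives the bound
$O(E^{c'+1-n\kappa})$. $\quad\blacksquare$

\section{Elimination of High Energies}
\subsection{Counterterms}
Put $C_{\le K}=\chi(H_0/K)(H_0+1)^{-1}$ and $C_K=C_{\le K}-C_{\le K/2}$.
Then Lemma \ref{product} applies to $KC_K$, and
\[
C\stackrel{\rm def}{=}\Pi_E(H_0+1)^{-1}
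=C_\infty+C_M+\dots+C_{2K}+C_{\le K}.
\]
We treat $\infty$ as one more scale, with $P_\infty=1$ and $\infty/2=M$.
In what follows, $\Lambda$ ranges over $2,4,\dots,M,\infty$. Set
$W_K^{(1)}=V|_K$, and for $n\ge2$ define recursively
\begin{align}
X_\Lambda^{(n)}&=\sum_{r\ge2}(-1)^{r-1}\sum_{n_1+\dots+n_r=n}
W_\Lambda^{(n_1)}C_\Lambda W_\Lambda^{(n_2)}\cdots
C_\Lambda W_\Lambda^{(n_r)},\label{Xn}\\
c_n&=\sum_\Lambda\vev{X_\Lambda^{(n)}},\qquad
W_K^{(n)}=\sum_{\Lambda>K}X_\Lambda^{(n)}\big|_K-c_n .\nonumber
\end{align}
These operators are self-adjoint, $W_\infty^{(n)}=-c_n$, and
\begin{equation}\label{Wn}
W_K^{(n)}=\sum_{\Lambda>K}\bigl(X_\Lambda^{(n)}-\vev{X_\Lambda^{(n)}}\bigr)
\big|_K-\sum_{\Lambda\le K}\vev{X_\Lambda^{(n)}} .
\end{equation}

Let $T(W,C)=W(1+CW)^{-1}$. As formal power series in $V$, the recursion says
that $\sum_nW^{(n)}_{K/2}=T(\sum_nW_K^{(n)},C_K)|_{K/2}$ and that
$\vev{W_1^{(n)}}=0$. By Lemma \ref{schur}(a), the $c_n$ are therefore
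determined, order by order, by
\[
\Bigl\langle T\Bigl(V-\sum c_n,\ C-C_{\le1}\Bigr)\Bigr\rangle=0 .
\]
In particular, $c_n=c_n(E)$ does not depend on $M$. It is a homogeneous
polynomial of degree $n$ in the couplings.

We shall compare two of the schemes, possibly the same one, at cutoffs $E$
and $E'\in[E,2E]$. One value of $M$ serves for both, and words at scales
$K\le M$ are the same for both. A prime marks the second scheme. We write
$\varepsilon_M$ for $M^{1-2\delta-b}$ times a fixed power of $\log M$, which
may increase from one estimate to the next. Put
\[
\theta_n=\max(1-n\delta,\,-\delta),\qquad
\omega_n=\max\bigl(b-(n-2)\delta,\ \delta\bigr).
\]

\begin{lemma}\label{orders}
For each $n\ge2$ and all $K,\Lambda\le M$:
\begin{enumerate}
\item[(a)] $X_\Lambda^{(n)}=\mathcal O_\Lambda(\Lambda^{\theta_n})$ and
$W_K^{(n)}=\mathcal O_K(K^{(1-n\delta)_+})$. Also
$|\vev{X_\infty^{(n)}}|\lesssim M^{\theta_n}$ and
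$|c_n|\lesssim M^{(1-n\delta)_+}$.
\item[(b)] $X_\Lambda^{(n)}-X_\Lambda'^{(n)}=
\mathcal O_\Lambda(\varepsilon_M\Lambda^{(b-(n-2)\delta)_+})$ and
$W_K^{(n)}-W_K'^{(n)}=\mathcal O_K(\varepsilon_MK^{\omega_n})$.
\end{enumerate}
\end{lemma}
{\sc Proof:} We use induction on $n$, starting from
$W_K^{(1)}=W_K'^{(1)}=\mathcal O_K(K^{1-\delta})$.

(a) By Lemma \ref{product}, a term of (\ref{Xn}) with $\Lambda\le M$ is
$\mathcal O_\Lambda$ of
\[
\Lambda^{1-\sum_i\min(n_i\delta,1)}\le\Lambda^{\theta_n}.
\]
For $\Lambda=\infty$, each term is a product of numbers $c_{n_i}$ and an
operator of the kind considered in Lemma \ref{top}. The same count gives
$|\vev{X_\infty^{(n)}}|\lesssim M^{\theta_n}$ and
\begin{equation}\label{topn}
\bigl(X_\infty^{(n)}-\vev{X_\infty^{(n)}}\bigr)\big|_K
=\mathcal O_K\bigl(M^{\theta_n}(K/M)^\gamma\bigr),
\end{equation}
with $d$ in place of $\gamma$ if $n=2$.

Now apply Theorem \ref{descent} to (\ref{Wn}). Since
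$\theta_n\le1-2\delta<\gamma$ and $\theta_n\ne0$,
\[
\sum_{K<\Lambda\le M}\Lambda^{\theta_n}(K/\Lambda)^\gamma
+\sum_{\Lambda\le K}\Lambda^{\theta_n}\lesssim K^{(1-n\delta)_+}.
\]
This bounds $W_K^{(n)}$, and the second sum with $K=M$ bounds $c_n$. Each
term undergoes just one further application of Theorem \ref{descent}, so the
complexity depends on $n$ but not on the number of scales.

(b) For $n=2$ and $\Lambda\le M$ the two $X$'s coincide. For $n\ge3$,
telescope the products in (\ref{Xn}). A term with the difference in the
$i$th place is $\mathcal O_\Lambda$ of
\[
\varepsilon_M\Lambda^{\omega_{n_i}-\sum_{j\ne i}\min(n_j\delta,1)}
\le\varepsilon_M\Lambda^{(b-(n-2)\delta)_+}.
\]
The last exponent is at most $\gamma$. Hence the terms of (\ref{Wn}) with
$\Lambda\le M$ contribute $\mathcal O_K(\varepsilon_MK^{\omega_n})$ to the
difference, with one more factor of $\log M$.

For $\Lambda=\infty$ we use (\ref{topn}) for each scheme separately. If
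$n=2$, then $M^{1-2\delta}(K/M)^d\le M^{1-2\delta-b}K^b$. If $n\ge3$, we
need
\[
M^{\theta_n}(K/M)^\gamma\le M^{1-2\delta-b}K^{\omega_n}.
\]
This holds at $K=1$ because $\theta_n\le1-3\delta$ and $b\le\gamma+\delta$.
It holds at $K=M$ because $b\le1$. Hence it holds in between.
$\quad\blacksquare$

\subsection{The remainder}
Only finitely many orders need be treated this way. Fix an integer
$n_*\ge2/\delta$, and put
\[
c(E)=\sum_{n=2}^{n_*}c_n(E),\qquad \widetilde H_E=H_E-c(E)+1 .
\]
By Lemmas \ref{norm} and \ref{orders}, there is a $B_0\ge1$ such that
$\|\sum_{n\le n_*}W_K^{(n)}\|\le B_0K^{1-\delta}$ for $K\le M$. Let $K_0$ be
a large fixed scale, and put $B=B_0K_0^{1-\delta}$. For real $|z|\le3B$,
define
\begin{equation}\label{flow}
W_\infty=V-c(E)-z,\qquad W_{K/2}=T(W_K,C_K)|_{K/2}\quad(K>K_0).
\end{equation}
Define the remainder $R_K$ by $W_K=\sum_{n\le n_*}W_K^{(n)}-z+R_K$.

\begin{lemma}\label{remainder}
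Suppose $K_0$ is sufficiently large and $M\ge2K_0$. Then (\ref{flow}) is
well defined, and $\|C_K^{1/2}W_KC_K^{1/2}\|\le1/2$ at every step. For
$K_0\le K\le M$, with constants independent of $K_0$,
\begin{equation}\label{R}
\|W_K\|\lesssim K^{1-\delta},\qquad
\|R_K\|\lesssim(1+|z|)K^{-\delta},\qquad
\|\partial_zR_K\|\lesssim K^{-\delta}.
\end{equation}
For $K_0\le K\le M/2$, with a constant that may depend on $K_0$,
\begin{equation}\label{diff}
\|W_K-W_K'\|\lesssim\varepsilon_MK .
\end{equation}
\end{lemma}
{\sc Proof:} Expand $T(W_K,C_K)$ in its Neumann series. Each term is a
product of \emph{letters} $W_K^{(n)}$, $n\le n_*$, or $R_K-z$, separated by
factors $C_K$. We get
\begin{equation}\label{Rrec}
R_\infty=0,\qquad R_{K/2}=(R_K+\Phi_K)|_{K/2}.
\end{equation}
Here $\Phi_K$ collects the products of at least two letters that either
contain $R_K-z$ or have total order above $n_*$.

For $K\le M$, give each letter the weight $c\|\text{letter}\|/K$, with a
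suitable constant $c$. A product then has norm at most $K$ times the product
of the weights. The weight of $W_K^{(n)}$ is
$\lesssim K^{-\min(n\delta,1)}$. As long as $\|R_K\|\le1+|z|$, the weight of
$R_K-z$ is $\lesssim(1+|z|)/K\lesssim K^{-\delta}$.

For $K=\infty$, use instead the weight $c\|J\,(\text{letter})\,J\|$, where
$J=(H_0+M)^{-1/2}$. We have $C_\infty\lesssim J^2$ and $P_M\lesssim MJ^2$,
and Lemma \ref{single} gives
\begin{equation}\label{JVJ}
\|JVJ\|\lesssim E^{\Delta-1}(\log E)M^{-1/2}\lesssim M^{-\delta}.
\end{equation}
So the same bounds hold for products compressed to
$\operatorname{Ran}P_M$, with $M$ in place of $K$.

All the series thus converge geometrically, and
\[
\|\Phi_K\|\lesssim(1+|z|)K^{-\delta},\qquad
\|\partial_z\Phi_K\|\lesssim K^{-\delta}(1+\|\partial_zR_K\|).
\]
The same holds for $\Phi_\infty|_M$ with $M$ in place of $K$. Downward
induction in (\ref{Rrec}) proves (\ref{R}), and it maintains
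$\|R_K\|\le1+|z|$ if $K_0$ is large.

From now on constants may depend on $K_0$, so that $z$ is bounded. Since
$C_\infty P_{M/2}=0$, only products that begin and end with the letter $V$
contribute to $R_M|_{M/2}$. Such a product either contains a letter of
weight $\lesssim1/M$ or has total weight $\lesssim M^{-n_*\delta}$. Hence
\[
\|R_M|_{M/2}\|\lesssim M^{-2\delta}\le\varepsilon_M .
\]
Telescoping the products and counting weights as in Lemma \ref{orders}(b),
we find for $K\le M$ that
\[
\|\Phi_K-\Phi_K'\|\lesssim K^{-\delta}\|R_K-R_K'\|+\varepsilon_M .
\]
Here we used $b\le(n-2)\delta$ for $n>n_*$, and $\omega_n\le1$ for the
products that contain $R_K-z$.

Since $\|R_M-R_M'\|\lesssim M^{-\delta}$, the first step of (\ref{Rrec})
gives $\|R_{M/2}-R'_{M/2}\|\lesssim\varepsilon_M$. Each of the remaining
$O(\log M)$ steps multiplies the difference by $1+O(K^{-\delta})$ and adds
$O(\varepsilon_M)$. So $\|R_K-R_K'\|\lesssim\varepsilon_M$ for $K\le M/2$,
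and Lemma \ref{orders}(b) gives (\ref{diff}). $\quad\blacksquare$

\subsection{Eigenvalues and resolvents}
We use the notation $\Neg(W,C)$ and $G(W,C)$ of the Appendix.

\medskip\noindent
{\sc Proof of Theorem \ref{main}:} \emph{Eigenvalues.} Let
$\widetilde\lambda_j(E)$ be the eigenvalues of $\widetilde H_E$. By
Sylvester's law of inertia and repeated use of Lemma \ref{schur}(b),
\begin{equation}\label{count}
\#\{j:\widetilde\lambda_j(E)<z\}=\Neg(W_\infty,C)
=\Neg\bigl(W_{K_0}(z),C_{\le K_0}\bigr).
\end{equation}
For large $K_0$, (\ref{R}) gives
\[
W_{K_0}(-3B)\ge0,\qquad W_{K_0}(2B)\le-B/2,\qquad
\partial_zW_{K_0}\le-1/2 .
\]
The count (\ref{count}) is therefore zero at $z=-3B$. At $z=2B$ it is at
least the number of eigenvalues of $H_0+1$ below $\min(B,K_0)/2$. Given $j$,
we can thus fix $K_0$ so that $\widetilde\lambda_j(E)\in[-3B,2B]$ for all
large $E$.

By (\ref{diff}), $W'_{K_0}(z+c\varepsilon_M)\le W_{K_0}(z)$ for a suitable
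constant $c$, and likewise with the schemes exchanged. So (\ref{count})
gives
\[
|\widetilde\lambda_j(E)-\widetilde\lambda_j'(E')|\lesssim\varepsilon_M .
\]
Summing over $E,2E,4E,\dots$ shows that the three schemes have a common
limit $\widetilde\lambda_j$, with error $O(\varepsilon_M)$. Every operator
in (\ref{flow}) is reduced by each sector, so the argument applies within a
sector as well.

\emph{Resolvents.} Fix $K_0$ and $z=-3B$. Put
\[
G_\infty=G(W_\infty,C)=(\widetilde H_E-z)^{-1}\Pi_E,\qquad
G_K=G(W_K,C_{\le K}),
\]
the latter extended by zero to $\mathcal H$. Lemma \ref{schur}(c) gives
\begin{equation}\label{Grec}
G_K=G(W_K,C_K)+O_KG_{K/2}O_K^*,\qquad O_K=(1+C_KW_K)^{-1}P_{K/2}.
\end{equation}
For $K\le M$ we have $0\le G(W_K,C_K)\lesssim1/K$ and
$\|O_K-P_{K/2}\|\lesssim K^{-\delta}$. By (\ref{JVJ}), the same holds for
$K=\infty$ with $M$ on the right sides. Since $0\le G_{K_0}\le1$, all the
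$G_K$ are nonnegative and uniformly bounded, and
$\|G_\infty-G_{M/2}\|\lesssim M^{-\delta}$.

From (\ref{diff}) we get $\|G_{K_0}-G'_{K_0}\|\lesssim\varepsilon_M$ and,
for $K_0<K\le M/2$,
\[
\|G_K-G_K'\|\le\bigl(1+O(K^{-\delta})\bigr)\|G_{K/2}-G'_{K/2}\|
+O(\varepsilon_M).
\]
Hence $\|G_\infty-G_\infty'\|\lesssim M^{-\delta}+\varepsilon_M$. So
$G_\infty$ converges at this rate to a compact operator $G\ge0$, which is
common to the three schemes.

We must check that $G$ is injective. By (\ref{Grec}),
$G_\infty\ge YG_KY^*$, where $Y=O_\infty O_M\cdots O_{2K}$ satisfies
$\|Y-P_K\|\lesssim K^{-\delta}$. The operator
$1+C_{\le K}^{1/2}W_KC_{\le K}^{1/2}$ is positive definite by Lemma
\ref{schur}(b), and its norm is $\lesssim K$. So
$G_K\gtrsim K^{-2}P_{K/2}$. Letting $E\to\infty$, we obtain
\[
\langle\psi,G\psi\rangle\gtrsim
K^{-2}\bigl(\|P_{K/2}\psi\|-cK^{-\delta}\|\psi\|\bigr)_+^2 .
\]
For $\psi\ne0$, the right side is positive when $K$ is large.

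Thus $z+G^{-1}$ is self-adjoint with compact resolvent, and its eigenvalues
are the $\widetilde\lambda_j$. Put $H=z+G^{-1}-\widetilde\lambda_1$. The
resolvent identity bounds the left side of (\ref{res}) by
$O(M^{-\delta}+\varepsilon_M)$. In particular, $H$ does not depend on the
parameters (\ref{param}). Taking these close to their limiting values gives
(\ref{gaps}) and (\ref{res}). $\quad\blacksquare$

\medskip\noindent
{\sc Proof of Corollary \ref{ground}:} We have shown that
$\lambda_1(E)-c(E)$ converges. Choose $\delta$ so close to $3/2-\Delta$ that
$n\delta>1$ for every integer $n>2/(3-2\Delta)$. For these $n$ we have
$\theta_n<0$, and Lemma \ref{orders} gives
\[
|c_n(E)-c_n(E')|\lesssim M^{\theta_n}
+\sum_{\Lambda\le M}\min(\Lambda^{\theta_n},\varepsilon_M\Lambda).
\]
This is bounded by a negative power of $E$, so $c_n(E)$ converges. Let $p_E$
be the sum of the remaining $c_n(E)$. $\quad\blacksquare$

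\section{Application to the Sine-Gordon Model}
Let $q=1$ and $\Delta=\beta^2/4\pi\ge1$. The lattice consists of the vectors
\[
\zeta^\pm=p\sqrt\Delta\pm\frac{m}{2\sqrt\Delta},\qquad p,m\in\mathbb Z,
\]
so that $H_0=N+\Delta p^2+m^2/4\Delta$. Take
$A=\{\pm(\sqrt\Delta,\sqrt\Delta)\}$, with a common real coupling $g\ne0$.
Then $V$ is a multiple of $\int:\!\cos\beta\varphi(x)\!:dx$. It changes $p$
by $\pm1$. It conserves the soliton number $m$ and the spin
$N_+-N_-+pm$, where $N_\pm$ is the level of the modes with $\pm k>0$.
Truncation was applied to this model by Feverati, Ravanini, and Tak\'acs
\cite{FRT}.

Here $d=1$. So for $4\pi\le\beta^2<6\pi$, Theorem \ref{main} shows that all
gaps converge with error $O(E^{2\Delta-3+\epsilon})$. This includes gaps
between different sectors, such as the energy of a soliton.

The part of $e^{a^*(\xi_{\alpha,x,0})}\Omega$ with $N_+=n$ and $N_-=0$ has
squared norm equal to the coefficient of $s^n$ in $(1-s)^{-\Delta}$, and
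integration over $x$ selects $N_+=N_-$. So the component of $V\Omega$ at
energy $2n+\Delta$ has squared norm
\begin{equation}\label{wn}
w_n=2g^2\binom{n+\Delta-1}{n}^2\asymp(n+1)^{2\Delta-2}.
\end{equation}

\begin{corollary}
Let $1\le\Delta<5/4$. Under energy truncation,
\[
\lambda_1(E)+\sum_{2n+\Delta\le E}\frac{w_n}{2n+\Delta}
\]
converges for every $g$.
\end{corollary}
{\sc Proof:} Conjugation by $(-1)^p$ changes the sign of $V$, so $c_n=0$ for
odd $n$. Since $2/(3-2\Delta)<4$, we have
$p_E=c_2=-\sum_{2n+\Delta\le E}w_n/(2n+\Delta+1)$. Removing the $1$ from the
denominators changes this by a convergent series. $\quad\blacksquare$

\medskip
For this model, the corollary confirms the suggestion of \cite{EI1} that a
second order subtraction suffices below $\Delta=5/4$.

We turn to sharpness. Let $\mu_0(E)$ be the lowest eigenvalue of $H_E$ with
$m=0$ and spin $0$. Under energy truncation, let $\mu_1(E)$ be the lowest
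eigenvalue with $m=1$. Under level truncation, let it be the lowest
eigenvalue with $m=0$ and spin $1$.

\begin{theorem}\label{sharp}
Let $\Delta\ge1$ and $\nu=\min(2\Delta-3,\,\Delta-3/2)$. Use level
truncation, or use energy truncation with $\Delta$ rational. Then there is a
$c>0$ such that $\mu_1-\mu_0$ has jumps of size at least $cE^\nu$ at
arbitrarily large values of $E$. Consequently, the exponent $\rho$ in
Theorem \ref{main} is optimal if $\Delta<3/2$, and $\mu_1-\mu_0$ has no
finite limit if $\Delta\ge3/2$.
\end{theorem}
{\sc Proof:} Let $I=(0,E]$ if $\Delta<3/2$, and $I=[E/2,E]$ otherwise. Put
\[
v=H_0^{-1}\one_{H_0\in I}V\Omega,\qquad \Sigma=\langle v,H_0v\rangle .
\]
Both $\vev V$ and $\langle v,Vv\rangle$ vanish, by the parity of $p$. The
trial vector $\Omega-sv$ therefore gives
\[
\mu_0(E)\le-\frac{(2s-s^2)\,\Sigma}{1+s^2\|v\|^2}.
\]
If $\Delta<3/2$, then (\ref{wn}) shows that $\|v\|\lesssim1$ and
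$\Sigma\asymp\sum_{1\le n\le E}n^{2\Delta-3}$, and we take $s=1$. Otherwise
$\|v\|^2\asymp E^{2\Delta-3}$ and $\Sigma\asymp E^{2\Delta-2}$, and we take
$s=E^{3/2-\Delta}$. In both cases,
\begin{equation}\label{drop}
\mu_0(E)\le-c\sum_{1\le n\le E}n^\nu .
\end{equation}
The sum diverges as $E\to\infty$, because $\nu\ge-1$.

Now $\mu_0$ is a nonincreasing step function. Under level truncation it can
jump only at even integers, and $\mu_1$ only at odd integers. Under energy
truncation, write $\Delta=k/l$ in lowest terms. Then $\mu_0$ can jump only
on $l^{-1}\mathbb Z$, and $\mu_1$ only on $l^{-1}\mathbb Z+l/4k$. These sets
are disjoint, since $4k$ does not divide $l^2$ when $k\ge l$ are coprime.

In either case the jumps of $\mu_0$ lie in an arithmetic progression, so by
(\ref{drop}) they cannot be $o(E^\nu)$. At each of them $\mu_1$ is locally
constant. $\quad\blacksquare$

\medskip
Theorem \ref{sharp} concerns a gap between two sectors, as $E$ runs through
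all large values. For $\Delta\ge3/2$ we make no claim about gaps within one
sector, or about the ratios of gaps that are also discussed in \cite{GW}.

\section*{Appendix: Schur Complements}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

Let $W$ be bounded and self-adjoint, and let $C\ge0$ be compact. Let
$\Neg(W,C)$ be the number of negative eigenvalues of $1+C^{1/2}WC^{1/2}$.
When this operator is invertible, put
\begin{align*}
G(W,C)&=(1+CW)^{-1}C=C^{1/2}(1+C^{1/2}WC^{1/2})^{-1}C^{1/2},\\
T(W,C)&=W(1+CW)^{-1}=W-WG(W,C)W .
\end{align*}
If $C=PCP$ for an orthogonal projection $P$, then $\Neg(W,C)$, $G(W,C)$, and
$PT(W,C)P$ depend on $W$ only through $PWP$. The following facts are
standard.

\begin{lemma}\label{schur}
Let $C,C'\ge0$ be compact, and suppose that $1+C^{1/2}WC^{1/2}$ is positive
definite. Put $T=T(W,C)$ and $O=(1+CW)^{-1}$.
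\begin{enumerate}
\item[(a)] $1+(C+C')W$ is invertible if and only if $1+C'T$ is, and then
$T(W,C+C')=T(T,C')$. This identity also holds for formal power series in
$W$.
\item[(b)] $\Neg(W,C+C')=\Neg(T,C')$.
\item[(c)] In the invertible case, $G(W,C+C')=G(W,C)+O\,G(T,C')\,O^*$.
\end{enumerate}
\end{lemma}
{\sc Proof:} The factorization $1+(C+C')W=(1+C'T)(1+CW)$ gives (a). Together
with $C+C'=(1+C'T)C+C'O^*$, it gives (c).

For (b), let $J$ be the row operator $(C^{1/2},\,C'^{1/2})$. Since
$JJ^*=C+C'$, the operators $J^*WJ$ and $(C+C')^{1/2}W(C+C')^{1/2}$ have the
same nonzero eigenvalues, with multiplicities. The upper left block of
$1+J^*WJ$ is positive definite, and its Schur complement is
$1+C'^{1/2}TC'^{1/2}$. $\quad\blacksquare$

\end{document}
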